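# Shrinking Ricci solitons with sectional curvature controlled by Ricci curvature are compact or split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be a complete gradient shrinking Ricci soliton. Suppose that $\sec(u,v)\ge -A\,\mathrm{Ric}(u,u)$ outside a compact set, where $A$ is any constant, or any locally bounded function of the scalar curvature. We prove that $M$ is compact, or a finite quotient of $\mathbb R^m\times N$ with $m\geq1$ and $N$ compact. No curvature bound is assumed. In particular, the Munteanu–Wang compactness theorem holds under every intermediate Ricci condition $\mathrm{Ric}_k\ge0$ with $k\le n-2$, even if the condition is imposed only near infinity.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$, $n\ge2$, with a function $f$ such that
$$\mathrm{Ric}+\nabla^2f=\tfrac12g,\qquad S+|\nabla f|^2=f .$$
Here $S$ is the scalar curvature, and the second equation is a normalization of $f$.

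We write $\mathrm{Ric}_k\ge0$ if $\sum_{i=1}^k\sec(u,e_i)\ge0$ for all orthonormal $u,e_1,\dots,e_k$. These conditions weaken as $k$ increases, from $\sec\ge0$ at $k=1$ to $\mathrm{Ric}\ge0$ at $k=n-1$.

### Previous results

Munteanu and Wang [MW1], extending work of Perelman and Naber, proved that a shrinker with $\sec\ge0$ and $\mathrm{Ric}>0$ is compact. The best subsequent results known to me are the following.

* Li and Ni [LN] replaced $\sec\geq 0$ by the weak $\mathrm{PIC}_1$ condition. By [LN] and Wu–Wu [WW], it suffices to assume $\mathrm{Ric}_2\ge0$. Shi and Xu [SX] recently reproved this using Busemann functions. The paper [WW] also gives criteria under further pinching assumptions.
* Lai and Wu [LaW] showed that if $\mathrm{Ric}_k\ge0$ everywhere for some $k\le n-2$, then the universal cover is $\mathbb R^m\times N$ with $\mathrm{Ric}_N>0$. Their theorem does not give compactness of $N$.
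* For Kähler shrinkers, Xu and Zhang [XZ] proved that $\mathrm{Ric}>0$ alone implies compactness.
* In a different direction, Ou and Wu [OW] proved compactness when $S>(n-1)/2$.

### New results

We say that **condition (P)** holds on a set $E\subset M$ if for every $L>0$ there is $A_L\ge0$ such that
$$\sec(u,v)\ge-A_L\,\mathrm{Ric}(u,u)\tag{P}$$
for all $x\in E$ with $S(x)\le L$ and all orthonormal $u,v\in T_xM$. The constants $A_L$ may be arbitrarily large.

**Theorem A.** *Let $M$ be a shrinker on which (P) holds outside a compact set. Then either $M$ is compact, or $M$ is a finite quotient of $\mathbb R^m\times N$, where $m\ge1$ and $N$ is a point or a compact shrinker with positive Ricci curvature. In particular, if $\mathrm{Ric}$ is positive definite at one point, then $M$ is compact.*

Every manifold in the conclusion satisfies (P) outside a compact set. The hypothesis is therefore necessary as well as sufficient.

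If $\mathrm{Ric}_{n-2}\ge0$, then $\sec(u,v)\le\mathrm{Ric}(u,u)$ for all orthonormal $u,v$. Hence $\sec(u,v)\ge-(n-3)\mathrm{Ric}(u,u)$ (compare [LaW]), and we obtain the following.

**Corollary B.** *The conclusions of Theorem A hold if $\mathrm{Ric}_k\ge0$ outside a compact set for some $1\le k\le n-2$.*

This extends the known range $k\le2$ to every $k<n-1$ and removes the hypothesis on an arbitrary compact set. It also shows that the factor $N$ of Lai and Wu is compact for shrinkers.

**Corollary C.** *A shrinker with $\mathrm{Ric}>0$ is compact if and only if $\sec(u,v)/\mathrm{Ric}(u,u)$ is bounded below over all orthonormal pairs $u,v$.*

When the curvature is bounded, only planes containing the direction of a geodesic ray matter.

**Theorem D.** *Let $M$ be a noncompact shrinker with bounded curvature and with $\mathrm{Ric}>0$ outside a compact set. For every $A\ge0$ and every compact $K\subset M$, there are a ray $\gamma$ starting outside $K$ and a unit vector $v\perp\gamma'(0)$ such that*
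$$\sec(\gamma'(0),v)<-A\,\mathrm{Ric}(\gamma'(0),\gamma'(0)).$$

We do not settle whether $\mathrm{Ric}>0$ alone implies compactness, which is the remaining case $k=n-1$.

### Outline

The proof in [MW1] rests on the bound $\mathrm{Ric}\ge c/f$, in which the exponent is critical. Under (P), a barrier argument of that kind gives only $\mathrm{Ric}\ge cf^{-p}$ along a tube, with $p$ large.

We show that even this is impossible. For a suitable Busemann function $b$, we write $\Delta b=w+q$. Here $w$ is the integral of the Ricci curvature along asymptotic rays, and $q$ is a nonnegative measure. The soliton equation shows that $q$ controls $w$ on average (§4). A weak Bochner formula and (P) show that $q$ is of higher order (§§5–6). Together these force $w$ to decay faster than every power, contradicting the barrier (§7).

## 2. Preliminaries and a reduction

Write $\Delta_f=\Delta-\nabla_{\nabla f}$. We use the following known facts.

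**(F1)** On a shrinker, $S\ge0$ [Ch]. The standard identities are
$$\Delta f=\tfrac n2-S,\qquad \Delta_ff=\tfrac n2-f,\qquad \nabla S=2\,\mathrm{Ric}(\nabla f),\qquad \Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl}.$$
Thus $\rho=2\sqrt f$ is $1$-Lipschitz and the flow $\Phi_s$ of $\nabla f$ is complete. The metrics $g(t)=(-t)\Phi_{-\log(-t)}^*g$, $t<0$, form a Ricci flow.

**(F2)** The function $f$ is proper, $\mathrm{Vol}\{f\le r^2\}\le Cr^n$ for $r\ge1$, and $\int_{\{f\le t\}}S\le\frac n2\mathrm{Vol}\{f\le t\}$ [CZ]. A noncompact shrinker has infinite volume [MW2, Theorem 6.1].

**(F3)** For each shrinker there is $\kappa>0$ such that $\mathrm{Vol}\,B(x,r)\ge\kappa r^n$ whenever $r\le1$ and $S\le r^{-2}$ on $B(x,r)$ [LiW, Theorem 22].

**(F4)** For a complete Ricci flow with Ricci curvature bounded below, Perelman's reduced distance $l$ satisfies $\int\tau^{-n/2}e^{-l}\,dv\le(4\pi)^{n/2}$ ([P, §7], [Ye, Theorem 4.3]).

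**(F5)** A shrinker is real analytic [Ko] and has finite fundamental group [Wy].

Summing (P) over an orthonormal basis of $u^\perp$ gives $\mathrm{Ric}\ge0$ on $E$. It then follows that
$$|\sec(u,v)|\le(1+nA_L)\mathrm{Ric}(u,u)\quad\text{and}\quad|\mathrm{Rm}|\le C_L\qquad\text{on }E\cap\{S\le L\}.\tag{1}$$

Let $\lambda$ be the least eigenvalue of $\mathrm{Ric}$, and let $x\in E$ with $S(x)\le L$. Extend a unit eigenvector $u$ for $\lambda(x)$ by radial parallel transport, and put $\tilde\lambda=\mathrm{Ric}(u,u)$. By (F1) and (P),
$$\tilde\lambda\ge\lambda,\qquad\tilde\lambda(x)=\lambda(x),\qquad\Delta_f\tilde\lambda(x)\le\Lambda_L\lambda(x),\quad\text{where }\Lambda_L=1+2LA_L.\tag{2}$$

The main work is the following statement.

**Proposition 1.** *There is no noncompact shrinker on which both (P) and $\mathrm{Ric}>0$ hold outside a compact set.*

*Proof of Theorem A from Proposition 1.* Let $M$ be noncompact. By (F5), we may pass to the universal cover. Write it as $\mathbb R^m\times N$, where $N$ has no Euclidean de Rham factor. We may assume that $N$ is not a point. Then $N$ is a shrinker, and (P) holds on an open set $E\subset N$ with compact complement. If $m\ge1$, we can take $E=N$ by using a distant slice.

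We claim that $\mathrm{Ric}_N>0$ on $E$. This is the constant-rank argument of [LaW]. Suppose $\lambda$ vanishes at a point of $E$. By (2) and the strong maximum principle for barriers, it vanishes nearby. On a smaller open set, $\ker\mathrm{Ric}$ is a nonzero smooth subbundle. For a section $u$ of this subbundle, (1) gives $\mathrm{Rm}(u,\cdot,u,\cdot)=0$. Therefore
$$0=\Delta_f(\mathrm{Ric}(u,u))=(\Delta_f\mathrm{Ric})(u,u)-2\sum_i\mathrm{Ric}(\nabla_iu,\nabla_iu)=-2\sum_i\mathrm{Ric}(\nabla_iu,\nabla_iu).$$
So the kernel is parallel and tangent to a flat local factor. This gives a nonzero local parallel vector field. Since $N$ is analytic and simply connected, the field extends to all of $N$, contradicting the choice of $N$.

By Proposition 1, $N$ is compact. Hence $m\ge1$, and $\mathrm{Ric}_N>0$ everywhere. ∎

**In §§3–7 we assume that $M$ is noncompact and that (P) and $\mathrm{Ric}>0$ hold outside a compact set $K$.** Constants $C$ may depend on $M$, and constants $C_L$ may also depend on $L$.

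## 3. A normalized Busemann function

### Construction

By (F2), there are points $z_j\to\infty$ with $S(z_j)\le n$. Fix $f_0>\max(2n,\max_Kf)$, and follow the flow of $\nabla f$ backwards from $z_j$. While $f\ge f_0$, the scalar curvature does not increase, so $|\nabla f|^2\ge f/2$.

The flow line therefore reaches the compact set $\{f=f_0\}$. The time it takes tends to infinity with $j$, because $|\nabla f|^2\le f$. A limit $y_0$ of the arrival points satisfies
$$S(y_s)\le n\quad\text{for all }s\ge0,\qquad\text{where }y_s=\Phi_s(y_0).$$
Since $\frac d{ds}(e^{-s}f(y_s))=-e^{-s}S(y_s)$, we have $e^{-s}f(y_s)\downarrow\alpha^2$ for some $\alpha>0$.

Put $b_s(x)=\rho(y_s)-d(x,y_s)$, so that $b_s\le\rho$. Fix $x$. For almost every $s$, and any minimizing unit-speed geodesic $\gamma:[0,d]\to M$ from $x$ to $y_s$, the first variation formula gives
$$\partial_sb_s(x)=\epsilon_s(x)-\frac{S}{\sqrt f}(y_s),\qquad \epsilon_s(x):=\sqrt{f(y_s)}-\langle\nabla f,\gamma'(d)\rangle\ge0 .$$
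The term $(S/\sqrt f)(y_s)$ is $O(e^{-s/2})$. Hence $b_s$ converges locally uniformly to a $1$-Lipschitz function $b\le\rho$, and
$$\int^\infty\epsilon_s(x)\,ds<\infty,\qquad b(y_s)\ge\rho(y_s)-Ce^{-s/2}.\tag{3}$$

By Hessian comparison on unit balls, the $b_s$ are locally uniformly semiconvex for large $s$. So $b$ is locally semiconvex.

Any limit of minimizing segments from $x$ to $y_s$ is a ray $\gamma$ with $b(\gamma(\sigma))=b(x)+\sigma$. If $b$ is differentiable at $x$, then $\gamma'(0)=\nabla b(x)$. In that case $|\nabla b(x)|=1$, the ray is unique, and we call it $\gamma_x$.

Fix $b_0>\max(1,\max_K\rho)$ and define
$$\Omega=\{b>b_0\},\qquad\varphi=f-\frac{b^2}4,\qquad w=\langle\nabla\varphi,\nabla b\rangle=\langle\nabla f,\nabla b\rangle-\frac b2,\qquad q=\Delta b-w .$$
The Laplacian is taken in the sense of distributions. We have $\Omega\cap K=\emptyset$ and $\varphi\ge0$ on $\Omega$. By (3),
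$$\varphi(y_s)\le C.\tag{4}$$
Expanding $|\nabla f|^2=|\nabla\varphi+\frac b2\nabla b|^2$ gives, wherever $b$ is differentiable,
$$\varphi=S+|\nabla\varphi|^2+bw.\tag{5}$$

**Lemma 2.**

(a) *If $b$ is differentiable at $x\in\Omega$, then $w(x)=\int_0^\infty\mathrm{Ric}(\gamma_x',\gamma_x')\,d\sigma>0$. In particular, $S\le\varphi$ on $\Omega$, and $|\nabla\varphi|^2\le\varphi$ a.e. on $\Omega$.*

(b) *On $\Omega$, the distribution $q$ is a nonnegative Radon measure, which we write as $dq$.*

(c) *On $\Omega\cap\{\varphi<L\}$, we have $\nabla^2b\ge-C_L\,w\,g$ as measures.*

*Proof.* (a) The function $h(\sigma)=\varphi(\gamma_x(\sigma))$ is nonnegative, with $h'(0)=w(x)$ and $h''=-\mathrm{Ric}(\gamma_x',\gamma_x')<0$. Thus $h'>0$, and it remains to show that $h'(\sigma)\to0$.

By (3), choose $s_j\to\infty$ with $\epsilon_j:=\epsilon_{s_j}(x)\to0$. Let $\gamma_j:[0,d_j]\to M$ be the corresponding segments, which converge to $\gamma_x$. For large $j$ they avoid $K$, because $\rho(\gamma_j(\sigma))\ge b_{s_j}(x)+\sigma>b_0$. The functions
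$$h_j(\sigma)=f(\gamma_j(\sigma))-\tfrac14(b_{s_j}(x)+\sigma)^2$$
are therefore concave. They satisfy $h_j(0)\ge0$, $h_j(d_j)=0$ and $h_j'(d_j)=-\epsilon_j$. Concavity gives first $h_j(d_j/2)\le\epsilon_jd_j/2$, and then $h_j'(d_j/2)\le\epsilon_j$.

Apply the second variation formula with the piecewise linear function that vanishes at both ends and equals $1$ on $[\sigma,d_j/2]$. This yields
$$h_j'(\sigma)-h_j'(d_j/2)=\int_\sigma^{d_j/2}\mathrm{Ric}(\gamma_j',\gamma_j')\le(n-1)\Big(\frac1\sigma+\frac2{d_j}\Big).$$
In the limit, $h'(\sigma)\le(n-1)/\sigma$. The last assertions of (a) follow from (5).

(b), (c) Let $x\in\Omega$ be a point where $b$ has a second-order expansion. For $D>0$ we have $b\ge b(\gamma_x(D))-d(\cdot,\gamma_x(D))$, with equality at $x$. For a parallel unit field $e$ along $\gamma_x$, the second variation formula gives
$$\nabla^2b(e,e)(x)\ge-\frac1D+\int_0^D\Big(1-\frac\sigma D\Big)^2\mathrm{Rm}(\gamma_x',e,\gamma_x',e)\,d\sigma.\tag{6}$$
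Taking the trace and letting $D\to\infty$ gives $\Delta b(x)\ge w(x)$.

If $\varphi(x)<L$, take instead $D=1/w(x)$. Concavity of $h$ gives $S\le\varphi\le L+1$ on $\gamma_x([0,D])$. By (P), (6) and (a),
$$\nabla^2b(x)\ge-(1+A_{L+1})\,w(x)\,g.$$
These inequalities hold almost everywhere by Alexandrov's theorem. The singular part of the Hessian of a semiconvex function is nonnegative, so they also hold as measures. ∎

For $a>0$ put
$$l_a=f-ab+a^2=\varphi+(b/2-a)^2.$$

**Lemma 3.** *For all $t>b_0$, we have $\int_{\{t\le b\le t+1\}}e^{-\varphi}\,dv\le C$.*

*Proof.* It suffices to show that $\int_Me^{-l_a}dv\le(4\pi)^{n/2}$ for every $a\ge\alpha$. Write $a=\alpha e^{s_0/2}$. For $\sigma>0$, put $\mu=e^{\sigma/2}$ and $y=y_{s_0+\sigma}$. Let $l^\sigma(x)$ be the reduced distance of $(x,-1)$ from $(y_{s_0},-e^{-\sigma})$ in the flow $g(t)$.

Let $X:[0,\sigma]\to M$ traverse a minimizing $g$-geodesic from $x$ to $y$ with speed proportional to $e^{s/2}$. Use the space-time curve $(\Phi_s^{-1}X(s),-e^{-s})$ as a competitor. Along it, the backward time $\tau$ is at most $e^{-s}$. Hence
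$$\begin{aligned}
2\sqrt{1-e^{-\sigma}}\;l^\sigma(x)&\le\int_0^\sigma e^{-s/2}\big(S+|X'-\nabla f|^2\big)\,ds\\
&=\int_0^\sigma e^{-s/2}\big(f-2(f\circ X)'+|X'|^2\big)\,ds\\
&=2f(x)-\frac{\rho(y)^2}{2\mu}+\frac{(\rho(y)-b_{s_0+\sigma}(x))^2}{2(\mu-1)} .
\end{aligned}$$
As $\sigma\to\infty$ we have $\rho(y)/\mu\to2a$, so the last expression tends to $2l_a(x)$. Thus $\limsup l^\sigma\le l_a$. The Ricci curvature of $g$ is bounded below, so (F4) and Fatou's lemma finish the proof. ∎

## 4. The first decay inequality

For $T>b_0$ define
$$W(T)=\int_{\{b\ge T\}}we^{-\varphi}dv,\qquad Q(T)=\int_{\{b\ge T\}}e^{-\varphi}dq,\qquad Z(T)=\int_{\{b\ge T\}}\varphi e^{-\varphi}dq .$$

**Lemma 4.** *These quantities are finite, and hence tend to $0$ as $T\to\infty$. There is a constant $C_0$ such that*
$$W(2T)+Z(2T)\le C_0\,Q(T)+C_0\,T^{-2}\,W(T).\tag{7}$$

*Proof.* Put $c_n=(n-1)/2$. Then $\Delta\varphi=c_n-S-\frac b2(w+q)$. Together with (5), this gives the following identities of distributions on $\Omega$:
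$$\begin{aligned}
\operatorname{div}(e^{-\varphi}\nabla b)&=e^{-\varphi}q,\\
\operatorname{div}(\varphi e^{-\varphi}\nabla b)&=e^{-\varphi}(w+\varphi q),\\
\operatorname{div}(e^{-\varphi}\nabla\varphi)&=e^{-\varphi}\big(c_n-\varphi+\tfrac b2(w-q)\big).
\end{aligned}\tag{8}$$

They may be tested against $\eta(b)$ for $\eta\in C_c^\infty(b_0,\infty)$. Indeed, on the support of $\eta(b)$ we have $e^{-\varphi}\le Ce^{-f}$, while $\varphi$, $|\nabla\varphi|$ and $w$ are $O(1+f)$. By (F2), the errors from an additional cutoff in $f$ tend to zero. Monotone convergence in the first two identities shows that the terms involving $q$ are integrable.

For a function or measure $\xi$, let $[\xi]$ be the push-forward of $e^{-\varphi}\xi$ under $b$. It is a measure in the variable $t\in(b_0,\infty)$. Put $V=[1]$, $G=[\varphi]$ and $H=c_nV-G$. Then (8) becomes
$$V'=[q],\qquad G'=[w]+[\varphi q],\qquad H=[w]'+\tfrac t2([q]-[w]).\tag{9}$$
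In particular, $V$ and $G$ are nondecreasing functions. By Lemma 3, $V$ is bounded, so $Q$ is finite.

We next show that
$$G(t)\le C\log t\quad\text{for large }t.\tag{10}$$
By monotonicity, $G(t)\le\int_{\{t\le b\le t+1\}}\varphi e^{-\varphi}dv$. By Lemma 3, the region $\varphi\le4n\log t$ contributes at most $C\log t$. On the remaining region, $\varphi e^{-\varphi}\le Ct^{-n}e^{-\varphi/4}$. By (F2), that region contributes at most
$$Ct^{-n}\sum_{j\ge0}e^{-j/4}\,\mathrm{Vol}\{f\le j+1+(t+1)^2/4\}\le C .$$
This proves (10).

Fix $0\le\theta\in C_c^\infty(1,2)$ with integral $1$, and put $\bar H(T)=T^{-1}\int H(t)\theta(t/T)\,dt$. The last identity in (9) gives
$$-C\,[w]\big((T,2T)\big)\le\bar H(T)\le C\,[q]\big((T,2T)\big)+CT^{-2}\,[w]\big((T,2T)\big).\tag{11}$$
Since $G'\ge[w]$, the left inequality implies
$$G(T)-c_n\sup V\le C\,(G(2T)-G(T)).$$
If $G$ were unbounded, we would have $G(2T)\ge(1+\frac1{2C})G(T)$ for all large $T$, contradicting (10). So $G$ is bounded, and $W$ and $Z$ are finite.

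Now $H$ has a limit at infinity, and (11) shows that the limit is zero. Integrating $H'=c_n[q]-[w]-[\varphi q]$ gives $H=W+Z-c_nQ$ almost everywhere. Thus
$$\bar H(T)\ge W(2T)+Z(2T)-c_nQ(T).$$
The right inequality in (11) now proves (7). ∎

## 5. Regularity where $\varphi$ is bounded

We compare tangent vectors at nearby points by parallel transport along the short geodesic joining them. The next proof is modelled on Perelman's construction of asymptotic solitons [P, §11.2].

**Lemma 5.** *Given $L,\varepsilon>0$, there is $T_0$ with the following property. Every $x$ with $b(x)\ge T_0$ and $\varphi(x)\le L$ has a neighborhood in which*
$$w(x')\le\frac\varepsilon{b(x)},\qquad|\nabla b(x')-\nabla b(x'')|\le\frac\varepsilon{b(x)}$$
*at all points $x',x''$ where $b$ is differentiable.*

*Proof.* Let $\varphi(x_j)\le L$ and $a_j:=b(x_j)/2\to\infty$. It suffices to prove the conclusion at $x_j$ for all large $j$ in some subsequence. On $\Omega$ we have
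$$l_a=S+|\nabla l_a|^2+2aw,\qquad\Delta l_a=\tfrac n2-S-a(w+q).\tag{12}$$
Outside $\Omega$ we have $l_a\ge a^2-ab_0$.

*Step 1: uniform bounds.* For $|s|\le2$, put $a=a_je^{s/2}$, $g_s=\Phi_s^*g$ and $u_j(x,s)=l_a(\Phi_sx)$. Almost everywhere on the set where $\Phi_sx\in\Omega$,
$$|\nabla u_j|_{g_s}^2\le u_j,\qquad\partial_su_j=(l_a-S-aw)\circ\Phi_s\in[0,u_j].$$
Off that set, $u_j\to\infty$ uniformly. Also $u_j(x_j,0)=\varphi(x_j)\le L$. A continuity argument therefore shows that, for large $j$,
$$\Phi_sx\in\Omega\quad\text{and}\quad u_j\le L_1:=e^2(\sqrt L+1)^2\qquad\text{on }B_g(x_j,2)\times[-2,2].$$
On this set $S\circ\Phi_s\le\varphi\circ\Phi_s\le L_1$. By (1), the curvature of $g_s$ is uniformly bounded there.

*Step 2: convergence.* The metrics $g_s$ form a Ricci flow up to scaling and a change of time variable. Shi's local estimates bound all derivatives of their curvature on $B_g(x_j,1)\times[-1,1]$. By (F3) and the Cheeger–Gromov–Taylor estimate, the injectivity radius at $x_j$ is bounded below.

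Use $g$-normal coordinates at $x_j$, on a fixed small ball $B\subset\mathbb R^n$. After passing to a subsequence, $g_s\to g_s^\infty$ smoothly and $u_j\to u$ uniformly on $B\times[-1,1]$.

By (12), $aw\le L_1/2$ on $\Phi_sB$. Lemma 2(c) and $\nabla^2f\le g/2$ then give $\nabla^2_{g_s}u_j\le C_Lg_s$. So the functions $u_j(\cdot,s)$ are uniformly semiconcave on $B$.

*Step 3: the limit is smooth.* On $\Phi_sB$ we have $\varphi\le L_1$ and $|b/2-a|\le\sqrt{L_1}$. In particular, $b\ge a_j$ there when $|s|\le 1$ and $j$ is large. Since $a\,ds=2\,da$, Fubini's theorem and Lemma 4 give
$$\int_{-1}^1a\int_{\Phi_sB}(w\,dv+dq)\,ds\le4\sqrt{L_1}\,e^{L_1}\big(W(a_j)+Q(a_j)\big)\longrightarrow0.\tag{13}$$
By (12), the limit satisfies $\Delta_{g_s^\infty}u=\frac n2-S_{g_s^\infty}$ in distributions on $B\times(-1,1)$. By continuity, this holds for each $s$. Interior elliptic estimates show that $u(\cdot,s)$ is smooth and that its spatial gradient is continuous in $(x,s)$.

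*Step 4: conclusion.* If uniformly semiconcave functions converge uniformly to a $C^1$ function, then their gradients, where defined, converge locally uniformly. Applying this along convergent sequences of times, we get $\nabla u_j\to\nabla u$ locally uniformly on $B\times(-1,1)$.

By (12), $2aw\circ\Phi_s$ then converges locally uniformly to a continuous nonnegative function. By (13), that function is zero. At $s=0$, this proves the first estimate.

For the second estimate, note that $a_j\nabla b=\nabla f-\nabla u_j(\cdot,0)$. The fields $\nabla f$ and $\nabla u$ are continuous, and $\nabla u_j-\nabla u\to0$ uniformly near the origin. Hence the oscillation of $a_j\nabla b$ on a sufficiently small neighborhood of $x_j$, depending on $j$, tends to zero. ∎

## 6. The second decay inequality

If $b$ were smooth, Bochner's formula would read
$$\operatorname{div}(q\nabla b)=(\Delta b)^2-|\nabla^2b|^2-w\Delta b.$$
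By Lemma 2(c), the right side is at least $-C_Lw(w+q)$ on $\Omega\cap\{\varphi<L\}$. In general, we replace $q\nabla b$ by the distribution
$$J=\operatorname{div}(\nabla b\otimes\nabla b)-w\nabla b .$$

**Lemma 6.** *The distribution $J$ is a vector-valued Radon measure on $\Omega$, with the following properties.*

(a) *Let $Y$ be a vector field and $h$ a function, both continuous and compactly supported in $\Omega$. If $\langle Y,\nabla b\rangle\ge h$ a.e., then $\int\langle Y,dJ\rangle\ge\int h\,dq$.*

(b) *Let $O\subset\Omega\cap\{\varphi<L\}$ be open. Suppose $w\le\omega$ a.e. on $O$, where $\omega$ is continuous and positive. Then $\operatorname{div}J\ge-C_L\,\omega\,(w+q)$ on $O$, with $C_L$ independent of $O$ and $\omega$.*

*Proof.* By a partition of unity, all the assertions are local. In a coordinate chart, let $\beta=b*k_\delta$ be a standard mollification. Put
$$w_\beta=\langle\nabla f,\nabla\beta\rangle-\beta/2,\qquad q_\beta=\Delta\beta-w_\beta=\Delta_f\beta+\beta/2 .$$
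As $\delta\to0$, we have $\nabla\beta\to\nabla b$ boundedly almost everywhere.

Mollification commutes with multiplication by a smooth coefficient, up to an error. This error tends to zero locally uniformly for a bounded function, and in $L^1_{\rm loc}$ for a Radon measure. In the formula $\nabla_i\nabla_jb=\partial_i\partial_jb-\Gamma_{ij}^k\partial_kb$, the second-order term has constant coefficients. Consequently:

* $\nabla^2\beta-(\nabla^2b)*k_\delta$ and $w_\beta-w*k_\delta$ tend to $0$ locally uniformly;
* $q_\beta-q*k_\delta$ tends to $0$ in $L^1_{\rm loc}$.

Since $|\nabla\beta|^2\to1$ in $L^1_{\rm loc}$,
$$q_\beta\nabla\beta=\operatorname{div}(\nabla\beta\otimes\nabla\beta)-\tfrac12\nabla|\nabla\beta|^2-w_\beta\nabla\beta\longrightarrow J$$
in distributions. The left side is bounded in $L^1_{\rm loc}$. So $J$ is a measure, and the convergence is weak convergence of measures.

Under the hypothesis of (a), we have $\langle Y,\nabla\beta\rangle\ge h-o(1)$ uniformly. Multiplying by $q*k_\delta\ge0$, integrating, and passing to the limit proves (a).

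For (b), Lemma 2 gives, locally uniformly on $O$,
$$\nabla^2\beta\ge-(C_Lw_\beta+o(1))\,g,\qquad-o(1)\le w_\beta\le\omega+o(1).$$
The norm of a nonnegative symmetric tensor is at most its trace, so
$$|\nabla^2\beta|\le q_\beta+C_Lw_\beta+o(1).$$
Moreover, if a symmetric matrix $U$ has eigenvalues $U_i\ge-\nu$ with $\nu\ge0$, then
$$(\operatorname{tr}U)^2-|U|^2=\sum_{i\ne j}U_iU_j\ge-n^2\nu|U|.$$
The weighted Bochner formula on a shrinker is $\frac12\Delta_f|\nabla\beta|^2=|\nabla^2\beta|^2+\langle\nabla\beta,\nabla q_\beta\rangle$. Therefore, on compact subsets of $O$ and for small $\delta$,
$$\begin{aligned}
\operatorname{div}(q_\beta\nabla\beta)-\tfrac12\Delta_f|\nabla\beta|^2&=(\Delta\beta)^2-|\nabla^2\beta|^2-w_\beta\Delta\beta\\
&\ge-C_L\,\omega\,|\nabla^2\beta|\\
&\ge-C_L\,\omega\,(q_\beta+C_Lw_\beta+o(1)).
\end{aligned}$$
Since $\Delta_f|\nabla\beta|^2\to0$ in distributions, (b) follows. ∎

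Put $\mathcal E=W+Q+Z$.

**Lemma 7.** *As $T\to\infty$, we have $Q(2T)=o(\mathcal E(T))$.*

*Proof.* Fix $L\ge1$ and $\varepsilon\in(0,1)$. Let $T>b_0$ exceed the constant of Lemma 5 for $L+1$ and $\varepsilon$, and let $T'>2T$.

Choose a smooth function $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$, and $0\le\psi'\le2$. Set
$$\eta(t)=t\,\psi(t/T)\,(1-\psi(t/T')),\qquad\chi(t)=1-\psi(t-L+1),\qquad\zeta=\eta(b)\chi(\varphi).$$
For $t\geq0$ we have $0\le\eta(t)\le t$ and $|\eta'|\le5$. Also $\eta'\ge0$ on $[0,T']$, and $\eta'=1$ on $[2T,T']$. The function $\zeta$ is Lipschitz and supported in the compact set
$$D=\{T\le b\le2T',\ \varphi\le L+1\}.$$
Its gradient is $\nabla\zeta=\eta'\chi\nabla b+\eta\chi'(\nabla f-\frac b2\nabla b)$.

By Lemma 5 and compactness, there is a neighborhood $O\subset\Omega\cap\{\varphi<L+2\}$ of $D$ on which $w\le2\varepsilon/b$. We may also arrange that
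$$e(x,x'):=1-\langle\nabla b(x'),\nabla b(x)\rangle=\tfrac12|\nabla b(x')-\nabla b(x)|^2\le\frac{\varepsilon^2}{b(x)^2}$$
for all sufficiently close differentiability points $x,x'\in O$. Evaluate all coefficients at $x$. Then, uniformly as $d(x,x')\to0$,
$$\begin{aligned}
\langle\nabla\zeta(x'),\nabla b(x)\rangle&=\eta'\chi+\eta\chi'w+e(x,x')\big(\tfrac b2\eta\chi'-\eta'\chi\big)+o(1)\\
&\ge\eta'\chi-10\varepsilon-o(1).
\end{aligned}\tag{14}$$

Mollify $\zeta$ in finitely many charts and patch the results by a partition of unity. This gives smooth functions $\zeta_\delta\ge0$ that converge uniformly to $\zeta$ and are supported in shrinking neighborhoods of $D$. Up to a uniform error $o(1)$, the vector $\nabla\zeta_\delta(x)$ is an average of vectors $\nabla\zeta(x')$ with $d(x,x')=O(\delta)$.

Let $\vartheta\in C_c(O)$ satisfy $0\le\vartheta\le1$ and equal $1$ near $D$. By (14), for small $\delta$,
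$$\langle\nabla\zeta_\delta,\nabla b\rangle\ge\eta'\chi-11\varepsilon\vartheta\quad\text{a.e.}$$
Both parts of Lemma 6, with $\omega=2\varepsilon/b$, now give
$$\int(\eta'\chi-11\varepsilon\vartheta)\,dq\le\int\langle\nabla\zeta_\delta,dJ\rangle\le C_L\,\varepsilon\int\frac{\zeta_\delta}b\,(w\,dv+dq).$$
Let $\delta\to0$, and then let $\vartheta$ decrease to the indicator function of $D$. On $D$ we have $\zeta\le b$ and $e^{\varphi}\le e^{L+1}$, so
$$\int\eta'\chi\,dq\le C_L\,\varepsilon\,\mathcal E(T).$$
The left side is at least $q(\{2T\le b\le T',\ \varphi\le L\})-5e^{L+1}Q(T')$. Letting $T'\to\infty$ gives
$$q(\{b\ge2T,\ \varphi\le L\})\le C_L\,\varepsilon\,\mathcal E(T).$$
The region $\varphi>L$ contributes at most $Z(2T)/L$ to $Q(2T)$. Hence, for all large $T$,
$$Q(2T)\le(C_L\varepsilon+L^{-1})\,\mathcal E(T).$$
Choosing first $L$ large and then $\varepsilon$ small proves the lemma. ∎

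Applying (7) at $2T$ and using Lemma 7, we obtain
$$\mathcal E(4T)\le(C_0+1)\,Q(2T)+C_0T^{-2}\,\mathcal E(T)=o(\mathcal E(T)).$$
Since $\mathcal E$ is nonincreasing, iteration yields
$$W(T)\le\mathcal E(T)=O(T^{-p})\qquad\text{for every }p>0.\tag{15}$$

## 7. A polynomial lower bound, and the proof of Proposition 1

We localize the barrier argument of [MW1], which in turn adapts an idea of Chow, Lu and Yang.

Fix $T_1>\max(b_0,2\sqrt n)$. By (3), (4) and $|\nabla\varphi|^2\le\varphi$, we can fix $L\ge c_n$ such that
$$B(y_s,2)\subset\{b\ge T_1,\ \varphi\le L-1\}\qquad\text{for all large }s.\tag{16}$$

On $\Omega$, the definition of $\varphi$ and (8) give
$$\langle\nabla f,\nabla\varphi\rangle=|\nabla\varphi|^2+\tfrac b2w\ge0,\qquad\Delta_f\varphi=c_n-\varphi-\tfrac b2q\le L-\varphi .$$
On $\{b\ge T_1\}$ we have $f\ge n$. So for every $p>0$,
$$\Delta_ff^{-p}\ge pf^{-p-1}\big(f-\tfrac n2\big)\ge\tfrac p2f^{-p}.$$
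Take $p=2\Lambda_L+2$, with $\Lambda_L$ as in (2), and put $F=f^{-p}(L-\varphi)$. On $\{b>T_1,\ \varphi<L\}$ we have, in distributions,
$$\Delta_fF=(L-\varphi)\Delta_ff^{-p}-f^{-p}\Delta_f\varphi+2pf^{-p-1}\langle\nabla f,\nabla\varphi\rangle\ge\Lambda_LF.$$

Choose $\delta>0$ such that $\delta F\le\lambda$ on the compact set $\{b=T_1,\ \varphi\le L\}$. We claim that $\delta F\le\lambda$ on all of $\{b\ge T_1,\ \varphi\le L\}$.

Suppose not. The function $F$ vanishes where $\varphi=L$ and tends to zero at infinity in this set. So $\delta F-\lambda$ attains a positive maximum at a point $x$ with $b(x)>T_1$ and $\varphi(x)<L$. Since $S(x)\le L$, we may take $\tilde\lambda$ as in (2). Then $\delta F-\tilde\lambda$ has a local maximum at $x$, while
$$\Delta_f(\delta F-\tilde\lambda)\ge\Lambda_L\delta F-\Delta_f\tilde\lambda>0$$
near $x$. This contradicts the strong maximum principle for Lipschitz weak subsolutions, and proves the claim.

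By (16), $\lambda\ge\delta f^{-p}$ on $B(y_s,2)$ for large $s$. Lemma 2(a) and (3) then give $w\ge c\,b(y_s)^{-2p}$ a.e. on $B(y_s,1)$, with $c>0$ independent of $s$. On this ball $S\le\varphi\le L$, so its volume is bounded below by (F3). Therefore
$$W(b(y_s)-1)\ge c'\,b(y_s)^{-2p}$$
for some $c'>0$ and all large $s$. Since $b(y_s)\to\infty$, this contradicts (15).

This proves Proposition 1, and with it Theorem A and Corollaries B and C. ∎

## 8. Proof of Theorem D

Suppose the conclusion fails for some $A$ and $K$. Enlarge $K$ so that $\mathrm{Ric}>0$ outside it.

In §§3–6, condition (P) was used only twice: along the rays $\gamma_x$ in Lemma 2(c), and to bound the curvature in Lemma 5. Both steps remain valid under the present hypotheses, so (15) holds. Moreover, letting $D\to\infty$ in (6) gives $\nabla^2b\ge-Awg$ on all of $\Omega$. It remains to replace the lower bound of §7.

Put $r=\mathrm{Ric}(\nabla b,\nabla b)$. The definition of $J$ and the soliton equation give
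$$\operatorname{div}(w\nabla b)=w^2-r+\langle\nabla f,J\rangle-\tfrac b2q .$$
Since $\langle\nabla f,\nabla b\rangle\ge b/2$, Lemma 6(a) implies $\langle\nabla f,J\rangle\ge\frac b2q$. As in [SX], we also use the identity $\operatorname{div}(e^{-f}\mathrm{Ric})=0$. Since $S$ is bounded, we obtain
$$\operatorname{div}(e^{-\varphi}w\nabla b)\ge-e^{-\varphi}r,$$
$$\operatorname{div}\big(e^{-\varphi}\mathrm{Ric}(\nabla b)\big)=e^{-\varphi}\big(\tfrac b2r+\langle\mathrm{Ric},\nabla^2b\rangle\big)\ge e^{-\varphi}\big(\tfrac b2r-Cw\big).$$
Test these as in §4. For every Lipschitz $\eta\ge0$ with compact support in $(b_0,\infty)$,
$$\int\eta'\,d[w]\le\int\eta\,d[r],\qquad\int\big(\tfrac t2\eta+\eta'\big)\,d[r]\le C\int\eta\,d[w].\tag{17}$$

In the first inequality, take $\eta=(t-T)_+(1-\psi(t/T'))$. The error from differentiating the cutoff is $O(W(T'))$, which tends to zero as $T'\to\infty$.

In the second, take $\eta=(1-T/t)_+(1-\psi(t/T'))$. The cutoff error is $O\big([r]([T',2T'])/T'\big)$, which is bounded because $[r]\le CV\le C$. This first shows that $\int^\infty t\,d[r]<\infty$, and hence that the error tends to zero.

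Letting $T'\to\infty$ in both inequalities gives
$$W(T)\le\int(t-T)_+\,d[r]\le C_1\int(1-T/t)_+\,d[w]\le\tfrac12W(T)+C_1W(\theta T),$$
where $C_1\ge1$ is independent of $T$ and $\theta=1+\frac1{2C_1}$. Thus $W(\theta T)\ge W(T)/(2C_1)$ for all $T>b_0$. Since $W>0$ by Lemma 2(a), iteration gives a polynomial lower bound for $W$. This contradicts (15). ∎
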